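# OPTIMAL GROWTH UNDER TRANSACTION COSTS IN ATLAS MODELS OF EQUITY MARKETS

Claude

*Autonomous unpublished manuscript*

We determine the largest long-term growth rate that can be attained, net of proportional transaction costs, in a large equity market whose growth rates and variances depend on rank. The cost may have any size, the variances may follow any continuous positive profile, and all long-only strategies compete. The answer is the largest internal rate of return of a single trading cycle. It is approached by rules with three thresholds, which buy at one rank and sell outside a band of ranks. For the Atlas model we obtain a closed formula, with a phase transition in the cost. With $n$ stocks and a cost $\varepsilon$ such that $1/n\ll\varepsilon\ll1$, the optimal rate in that model is asymptotic to $\sigma^2/(4\varepsilon)$.

**1. Introduction.** In a market with a stable distribution of capital, stocks keep exchanging ranks while the overall picture stays the same, and an investor who rebalances can profit from this motion. How much of the profit remains when trading has to be paid for, and how should one trade to collect it? This paper answers both questions for large markets with rank-based dynamics.

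The *first-order models* of Fernholz [9] and Banner, Fernholz and Karatzas [2] describe the capitalizations $X_1,\dots,X_n$ by

$$(1.1)\qquad d\log X_i(t)=(\gamma+g_k)\,dt+\sigma_k\,dW_i(t)\qquad\text{while stock } i \text{ has rank } k .$$

Here $W_1,\dots,W_n$ are independent Brownian motions and rank $1$ is the largest. In the *Atlas model* all volatilities equal $\sigma$, the smallest stock grows at a rate $n\theta>0$, and the others do not grow. The growth rates of several portfolios are studied in [2]. The best of them holds only the smallest stock and grows at the rate $n\theta$; it is observed there that this rule can hardly be put into practice. In fact every rule studied in [2], except the market portfolio, trades with infinite variation and cannot be followed under any proportional cost.

Suppose that a fraction $\varepsilon\in(0,1)$ of the proceeds of each sale is lost, and let $\Gamma_n(\varepsilon)$ be the best long-term growth rate. Finding it is an ergodic singular control problem whose state consists of all relative prices and all holdings. We show that in a large market it reduces to a question about one typical stock. Measure rank on the scale $k/n\in(0,1]$. Buy the stock at rank $p$, and sell it at the first time $\tau$ at which its rank leaves an interval $B\ni p$. The *internal rate of return* $\lambda(B,p)$ of this cycle is the root of

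$$(1.2)\qquad (1-\varepsilon)\,\mathbb E\big[e^{-\lambda\tau}X(\tau)/X(0)\big]=1,$$

and is found from a linear ordinary differential equation. Our main result, Theorem 5.1, is

$$(1.3)\qquad \lim_{n\to\infty}\Gamma_n(\varepsilon)=\Lambda(\varepsilon):=\sup_{B,\,p}\lambda(B,p).$$

The theorem also gives strategies that approach this rate. They buy stocks near rank $p$, leave them alone while they stay in $B$, and sell them outside $B$. Information about past prices or about the fine structure of the ranking is of no further use.

The rate $\Lambda(\varepsilon)$ exceeds that of the market for every $\varepsilon<1$. It is explicit for the Atlas model (Theorem 6.1). When the rate of return has a nondegenerate maximum at an interior rank, small costs reduce $\Lambda$ by an explicit multiple of $\varepsilon^{1/2}$ (Proposition 6.2), in contrast with the familiar order $\varepsilon^{2/3}$ of [13]. Finally, Theorem 7.1 shows for the Atlas model that

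$$(1.4)\qquad \Gamma_n(\varepsilon)\sim\frac{\sigma^2}{4\varepsilon}\quad\text{if } 1/n\ll\varepsilon\ll1,\qquad\quad \Gamma_n(\varepsilon)\sim n\theta\quad\text{if }\varepsilon\ll 1/n .$$

The need for a theory of optimization under costs in stochastic portfolio theory is stated in [19], Section 11.3. Ruf and Xie [17] study the effect of costs empirically. Itkin [11] introduces price impact and lists optimal portfolio selection as open in that setting. The classical problem with one risky asset and constant coefficients was solved in [18] and [6]. With several assets the optimal growth rate is characterized by a variational inequality [1], and we know of no explicit solution that covers a model such as (1.1). Emschwiller, Petit and Bouchaud [8] propose a heuristic mean-field reduction for a different problem, with a quadratic risk penalty and position limits. Novy-Marx and Velikov [14] find in data that a spread between the ranks at which one buys and those at which one holds is the most effective simple way to reduce costs. Theorem 5.1 proves that, in these models, rules of that type are asymptotically optimal among all strategies.

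The large-market limit without costs was analyzed by Jourdain and Reygner [12], and convergence of the invariant laws for equal variances is due to Reygner [16]. Our upper bounds use shadow prices, an idea that goes back at least to [5]. The main difficulty is that an investor may put everything into one stock, so every stock has to be controlled, including one whose drift is of order $n$. We assume throughout that there are no short sales and that the cost is the same for all stocks.

Section 2 sets up the model, Section 3 identifies the capital distribution, and Section 4 treats the single stock. The main theorem is proved in Section 5. Sections 6 and 7 contain the explicit results. The Appendix supplies an estimate for the smallest stock.

**2. The model.** Fix $\gamma\in\mathbb R$ and continuous functions $g:[0,1]\to\mathbb R$ and $\sigma:[0,1]\to(0,\infty)$. Put

$$a=\sigma^2/2,\qquad G(x)=-\int_0^xg(s)\,ds,\qquad \theta=G(1).$$

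Our only assumption is the stability condition

$$(2.1)\qquad G(x)\ge c\,x(1-x),\quad 0\le x\le1,\qquad\text{for some }c>0 .$$

The $n$th market is (1.1), with any initial condition and with

$$(2.2)\qquad g_k=n\int_{(k-1)/n}^{k/n}g(s)\,ds+n\theta\,\mathbf 1_{\{k=n\}},\qquad \sigma_k=\sigma(k/n).$$

Ties are resolved by index. We have $g_1+\dots+g_k=-nG(k/n)<0$ for $k<n$ and $g_1+\dots+g_n=0$, as required in [2]. The case $\theta=0$ is the mean-field model of [12]. For $\theta>0$ there is an Atlas stock. The generalized Atlas models of [2] correspond to $g\equiv-\theta$ and $\gamma=\theta$.

Write $Y_i=\log X_i$, $\bar Y=n^{-1}\sum_iY_i$ and $y_i=Y_i-\bar Y$. Let $k(i)$ be the current rank of stock $i$. Order statistics are taken in descending order, and $Z_k=Y_{(k)}-Y_{(k+1)}$ are the gaps. We use the following known facts.

- The system has a weak solution, unique in law [3]. The market portfolio grows at the rate $\gamma$ [2].
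- There are independent Brownian motions $\widetilde W_k$, and nondecreasing continuous processes $L_k$ that grow only when $Z_k=0$, such that ([10], Lemma 1)
$$(2.3)\qquad dY_{(k)}=(\gamma+g_k)\,dt+\sigma_k\,d\widetilde W_k+dL_k-dL_{k-1},\qquad L_0=L_n=0 .$$
- The reflected Brownian motion $Z$ has a unique invariant law. This law has moments of all orders and attracts every initial state in total variation [10, 4]. Hence long-run averages of integrable functionals of $Z$, over time or over consecutive intervals of fixed length, converge a.s. to their stationary expectations.

A *strategy* is an adapted, right-continuous process $h=(h_1,\dots,h_n)$ of finite variation, where $h_i\ge0$ is the number of shares of stock $i$ held. Its cumulative purchases $h_i^+$ and sales $h_i^-$ must satisfy

$$(2.4)\qquad \sum_iX_i\,dh_i^+\le(1-\varepsilon)\sum_iX_i\,dh_i^- .$$

Its wealth is $V=\sum_ih_iX_i$. We define $\Gamma_n(\varepsilon)$ as the supremum of those $\lambda$ for which some strategy has $\liminf_{T\to\infty}T^{-1}\log V(T)\ge\lambda$ a.s.

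Multiplying all prices by a common process multiplies all wealths by that process. So a common market factor changes nothing of substance, and we may take $\gamma=0$ in proofs.

For positive semimartingales $S_i$ that are comparable to $X_i$, the *shadow wealth* $\Xi=\sum_ih_iS_i$ has the same growth rate as $V$, and

$$(2.5)\qquad d\Xi=\sum_ih_i(t-)\,dS_i+\sum_iS_i\,dh_i .$$

If $(1-\varepsilon)X_i\le S_i\le X_i$ for all $i$, then (2.4) shows that the last sum is nonpositive.

We write $\|\cdot\|$ for the supremum norm. The letters $c,C$ denote positive constants that do not depend on $n$.

**3. Stability of capital distribution.** Define

$$(3.1)\qquad q(x)=\int_0^1\big(\mathbf 1_{\{s\ge x\}}-s\big)\frac{a(s)}{G(s)}\,ds .$$

Then $q'=-a/G$, and $q$ maps $(0,1)$ onto $(\ell,\infty)$. Here $\ell=q(1)$ is finite if $\theta>0$, and $\ell=-\infty$ if $\theta=0$. Let $F$ be the inverse of $q$, extended by $F=1$ on $(-\infty,\ell]$, and put

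$$\Delta=\max_k|F(y_{(k)})-k/n| .$$

PROPOSITION 3.1. *Under the invariant law, $\Delta\to0$ in probability as $n\to\infty$. If $\theta>0$, then also $\mathbb E|y_{(n)}-\ell|\to0$.*

PROOF. No formula for the invariant law is available. Instead we bound the mean gaps and their mean reciprocals, and find that the two bounds leave no room for fluctuations.

*Step 1.* Let $\nu_n=\sum_{k<n}G(k/n)Z_k\,\delta_{k/n}$. Take stationary expectations in the equations for $y_{(1)}+\dots+y_{(k)}$ and for $\sum_iy_i^2$. Since $\sum_kg_ky_{(k)}=-n\,\nu_n([0,1])$, we obtain

$$(3.2)\qquad \mathbb EL_k(1)=nG(k/n),\qquad \mathbb E\,\nu_n([0,1])=\frac{n-1}{n^2}\sum_ka(k/n)\longrightarrow\int_0^1a .$$

*Step 2.* Let $I=(x,x+d]$ with $0<x<x+d<1$. Consider the block of the $m$ ranks $k$ with $k/n\in I$, and let $D_I$ be the difference between its largest and smallest $Y_{(k)}$. Take an even function $\varphi$ with $\varphi''(s)=2d^{-2}(1-|s|/d^2)_+$, so that $|\varphi'|\le1$. Set

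$$\Phi=\frac1{2m}\sum_{j,k}\varphi(Y_{(j)}-Y_{(k)}),$$

the sum being over the block. Then $|\partial_j\Phi|\le1$ and $\partial_j^2\Phi\ge0$. Let $f_j$ be the uniform density on $[Y_{(j)},Y_{(j)}+d^2]$. We have $\varphi''(Y_{(j)}-Y_{(k)})=2\int f_jf_k$, so the Cauchy–Schwarz inequality gives

$$\sum_j\partial_j^2\Phi=\frac2m\int\Big(\sum_jf_j\Big)^2-\frac2{d^2}\ge\frac{2m}{D_I+d^2}-\frac2{d^2}.$$

Apply Itô's rule to $\Phi$, using (2.3). By symmetry the local times inside the block cancel. The two local times at its ends have coefficients bounded by $1$. Stationarity and (3.2) now yield

$$(\inf_Ia)\,\mathbb E\Big[\frac{2m}{D_I+d^2}-\frac2{d^2}\Big]\le m\|g\|+2n\sup_IG+C,$$

and hence

$$(3.3)\qquad \limsup_{n\to\infty}\mathbb E\Big[\frac d{D_I+d^2}\Big]\le\frac{G(x)+2\|g\|d}{\inf_Ia}.$$

*Step 3.* Fix $\eta>0$ and partition $(\eta,1-\eta]$ into intervals $I=(x,x+d]$. In this step $o(1)$ denotes terms that vanish as $n\to\infty$ and then $d\to0$. Put

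$$R_I=\frac{G(x)(D_I+d^2)}{a(x)\,d},$$

and let $\nu_n^*$ be the total $\nu_n$-mass of the gaps that are not interior to any block. By (3.2) and (3.3),

$$\sum_Ia(x)d\;\mathbb ER_I+\mathbb E\nu_n^*\le\int_0^1a+o(1),\qquad \max_I\mathbb E[1/R_I]\le1+o(1).$$

Since $\sum_Ia(x)d\ge\int_0^1a-2\|a\|\eta-o(1)$, it follows that

$$\sum_Ia(x)d\;\mathbb E\Big[\frac{(R_I-1)^2}{R_I}\Big]+\mathbb E\nu_n^*\le C\eta+o(1).$$

By Cauchy–Schwarz, $\sum_Ia(x)d\,\mathbb E|R_I-1|\le C\sqrt\eta+o(1)$. As $\eta$ is arbitrary, $\int f\,d\nu_n\to\int_0^1fa$ in $L^1$ for every continuous $f$. Approximation from above and below extends this to all bounded $f$ with finitely many discontinuities.

Finally,

$$y_{(\lceil xn\rceil)}=\int\frac{\mathbf 1_{\{s\ge x\}}-s}{G(s)}\,\nu_n(ds).$$

By (2.1) the integrand is bounded for each $x\in(0,1)$, and also for $x=1$ if $\theta>0$. Thus $y_{(\lceil xn\rceil)}\to q(x)$ in $L^1$. Monotonicity in $x$ and continuity of $F$ give $\Delta\to0$. $\square$

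When $\theta>0$ this is not enough, because even a rare deviation of the smallest stock could be exploited at a rate of order $n$. The next result absorbs such deviations into a correction that moves very little. It is proved in the Appendix.

PROPOSITION 3.2. *Let $\theta>0$ and $\delta>0$. There is an adapted, right-continuous, piecewise constant process $J$ such that $|y_{(n)}(t)-J(t)-\ell|\le\delta$ for all $t$, and*

$$(3.4)\qquad \limsup_{T\to\infty}\frac1T\Big(\int_0^T|dJ|+\int_0^T\mathbf 1_{\{J\ne0\}}\,dt\Big)\le e_n\quad\text{a.s.},$$

*for constants $e_n\to0$.*

If $\theta=0$ we take $J\equiv0$, and all conditions below that involve $\ell$ are void.

**4. A single stock and its rates of return.** The typical stock has price $e^{\gamma t+\xi(t)}$, where

$$d\xi=g(F(\xi))\,dt+\sigma(F(\xi))\,dW,$$

with reflection at $\ell$ if $\theta>0$. The state space $\mathcal D$ of $\xi$ is $[\ell,\infty)$ or $\mathbb R$, and the rank of the stock is $F(\xi)$. Put

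$$\mathcal Au=a(F(y))\,u''+g(F(y))\,u'+\gamma u .$$

A *band* is an interval $B=(x_1,x_2)$ with $0<x_1<x_2<1$. If $\theta>0$ we also allow $B=(x_1,1]$. The *selling points* of $B$ are the boundary points of $q(B)$ relative to $\mathcal D$. For $p\in B$, start $\xi$ at $q(p)$, let $\tau$ be its exit time from $q(B)$, and define

$$R(\lambda;B,p)=\mathbb E\big[e^{(\gamma-\lambda)\tau+\xi(\tau)-q(p)}\big],$$

$$(4.1)\qquad \lambda(B,p)=\inf\{\lambda:(1-\varepsilon)R(\lambda;B,p)\le1\},\qquad \Lambda(\varepsilon)=\sup_{B,\,p}\lambda(B,p).$$

This is the precise meaning of (1.2) and (1.3).

For a positive function $u$ we always write $v(y)=e^{-y}u(y)$. Let $\lambda>\gamma$, and let $u$ be $C^1$ and piecewise $C^2$. Itô's rule and optional stopping give two comparison principles.

(C1) If $1-\varepsilon\le v\le1$ and $\mathcal Au\le\lambda u$ on $\mathcal D$, and $u'(\ell)\le0$, then $\Lambda(\varepsilon)\le\lambda$.

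(C2) Suppose that $\mathcal Au\ge\lambda u$ on $q(B)$, that $v(q(p))\ge1$, and that $v\le1-\varepsilon$ at the selling points. If $1\in B$, suppose also that $u'(\ell)\ge0$. Then $\lambda(B,p)\ge\lambda$.

LEMMA 4.1. *The function $\Lambda$ is finite, nonincreasing and continuous on $(0,1)$, and $\Lambda>\gamma$.*

PROOF. Choose a smooth $v$ with values in $[1-\varepsilon,1]$, constant outside a compact set, with $v(\ell)+v'(\ell)\le0$. Then (C1) applies for large $\lambda$, so $\Lambda$ is finite. Monotonicity is clear. Each $\log R(\cdot\,;B,p)$ is convex, so $\Lambda$ is a convex function of $-\log(1-\varepsilon)$, and is therefore continuous.

If $\theta=0$, then (2.1) gives $g(1)>0$. In either case, then, $\xi$ reaches every higher level almost surely. Choose $B$ so that $\xi$ exits at a level above $q(p)+\log(2/(1-\varepsilon))$ with probability greater than $1/2$. Then $(1-\varepsilon)R(\lambda;B,p)>1$ for $\lambda=\gamma$, and also for slightly larger $\lambda$. $\square$

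We need converses of (C1) and (C2) that tolerate small errors. Call $u$ *admissible* if it is positive and $C^2$ on $[\ell-\delta,\infty)$, or on $\mathbb R$ if $\theta=0$, and if $v$, $1/v$, $v'$ and $v''$ are bounded there.

LEMMA 4.2. *If $\lambda>\Lambda(\varepsilon)$, there are $\delta>0$ and an admissible $u$ such that $1-\varepsilon\le v\le1$ and $\mathcal Au\le\lambda u$ everywhere, and $u'\le0$ on $[\ell-\delta,\ell+\delta]$.*

PROOF. Take $\gamma=0$. By Lemma 4.1 there are $\varepsilon'<\varepsilon$ and $\lambda'$ with $0<\Lambda(\varepsilon')<\lambda'<\lambda$. Let

$$U_N(y)=\sup_\tau\mathbb E_y\big[e^{-\lambda'\tau}(1-\varepsilon')e^{\xi(\tau)}\big],$$

the supremum being over stopping times that do not exceed the exit time from $(-N,N)$. By the theory of optimal stopping for one-dimensional diffusions [7], the supremum is attained at $\tau=0$ or at the exit time from an interval containing $y$. That interval is the image of a band, or is an increasing union of such images. Hence $U_N(y)\le e^y$ by (4.1).

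The increasing limit $U$ of the $U_N$ is $\lambda'$-excessive, and therefore continuous. It satisfies $(1-\varepsilon')e^y\le U\le e^y$. For large $K$ put

$$u_0(y)=K\int_0^\infty e^{-(K+\lambda')t}\,\mathbb E_y[U(\xi(t))]\,dt .$$

Excessivity and Jensen's inequality give

$$\frac{(1-\varepsilon')K}{K+\lambda'+\|g\|}\,e^y\le u_0\le U .$$

We choose $K$ so that the constant on the left exceeds $1-\varepsilon$. The resolvent $u_0$ is $C^2$, with $u_0'(\ell)=0$ and $\mathcal Au_0-\lambda'u_0=K(u_0-U)\le0$. Since $|u_0|+|\mathcal Au_0|\le Ce^y$, interpolation on unit intervals gives $|u_0'|+|u_0''|\le Ce^y$.

Let $\chi$ be smooth and compactly supported, with $\chi'(\ell)<0$, and set $u=(1-\kappa)u_0+\kappa^2\chi$. For small $\kappa>0$ the required inequalities hold strictly on $\mathcal D$, and $u'(\ell)<0$. Extend $u$ to the left of $\ell$ as a $C^2$ function, and take $\delta$ small. $\square$

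LEMMA 4.3. *If $\gamma<\lambda<\lambda(B,p)$, there are $\delta,\kappa>0$ and an admissible $u$ such that:*

(i) *$\mathcal Au\ge\lambda u$ within distance $\delta$ of $q(B)$;*

(ii) *$v\ge1$ within distance $\delta$ of $q(p)$;*

(iii) *$(1+\kappa)v\le1-\varepsilon$ within distance $\delta$ of $\mathcal D\setminus q(B)$;*

(iv) *$u'\ge0$ on $[\ell-\delta,\ell+\delta]$.*

PROOF. Take $\lambda'\in(\lambda,\lambda(B,p))$, and let $u_0(y)=(1-\varepsilon)\mathbb E_y[e^{(\gamma-\lambda')\tau+\xi(\tau)}]$ on the closure of $q(B)$. Then $\mathcal Au_0=\lambda'u_0$ and $u_0(q(p))>e^{q(p)}$. At the selling points $u_0=(1-\varepsilon)e^y$, and $u_0'(\ell)=0$ if $1\in B$.

Put $u=(1-\kappa)u_0+\kappa^2\chi$, where $\chi$ is smooth, vanishes near the selling points, and has $\chi'(\ell)>0$ if $1\in B$. For small $\kappa$ the inequalities hold strictly at the relevant points of the closed band. Beyond each selling point, extend $v$ as a positive $C^2$ function that stays below $(1-\varepsilon)/(1+\kappa)$ and soon becomes constant. If $1\in B$, extend $u$ to the left of $\ell$ as before. Then take $\delta$ small. $\square$

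**5. Portfolios and their maximal growth rate.** The *band rule* associated with $(B,p)$ has three auxiliary parameters $\eta,K,H>0$. Its *window* consists of the stocks with $|k(i)/n-p|\le\eta$.

- Each stock with $k(i)/n\notin B$ is sold at the proportional rate $K$, that is, $dh_i^-=Kh_i\,dt$.
- The proceeds are divided equally among the stocks in the window.
- At the times $0,H,2H,\dots$ the whole portfolio is sold, and the proceeds are divided in the same way.

Between these times $h$ solves a linear ordinary differential equation, so the rule is a well-defined strategy. One should think of $\eta$ as small and of $K$ and $H$ as large.

THEOREM 5.1. *Assume* (2.1), *and fix $\varepsilon\in(0,1)$.*

(a) *There are constants $e_n\to0$ such that every strategy in the $n$th market satisfies*

$$\limsup_{T\to\infty}\frac1T\log V(T)\le\Lambda(\varepsilon)+e_n\qquad\text{a.s.}$$

(b) *If $\gamma<\lambda<\lambda(B,p)$, there are $\eta,K,H$ such that, for all large $n$, the band rule satisfies*

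$$\liminf_{T\to\infty}\frac1T\log V(T)\ge\lambda\qquad\text{a.s.}$$

*In particular, $\lim_{n\to\infty}\Gamma_n(\varepsilon)=\Lambda(\varepsilon)>\gamma$.*

PROOF. Take $\gamma=0$. Given an admissible $u$ and its $\delta$, let $J$ be the process of Proposition 3.2, and set

$$z_i=y_i-J,\qquad S_i=X_i\,v(z_i)=e^{\bar Y+J}u(z_i).$$

At all times every $z_i$ is at least $\ell-\delta$, and the smallest lies in $[\ell-\delta,\ell+\delta]$. A jump of $J$ changes each $\log S_i$ by at most $C|dJ|$.

The process $\bar Y$ is a martingale. Its variation, and its covariation with each $Y_i$, grow at rates $O(1/n)$. Between the jumps of $J$ we therefore have

$$(5.1)\qquad \frac{dS_i}{S_i}=\beta_i\,dt+\frac{u'}u(z_i)\,\sigma_{k(i)}\,dW_i+\Big(1-\frac{u'}u(z_i)\Big)d\bar Y,$$

$$(5.2)\qquad \beta_i=\frac{\mathcal Au}u(z_i)+n\theta\,\frac{u'}u(z_i)\,\mathbf 1_{\{k(i)=n\}}+r_i .$$

The remainder $r_i$ is bounded by $C$ at all times. Apart from a term $O(1/n)$, it comes from replacing $k(i)/n$ by $F(z_i)$ in the functions $g$ and $a$.

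Fix $\delta_1>0$, and call a time *regular* if $J=0$ and $\Delta\le\delta_1$. At regular times $\max_i|r_i|$ is as small as we please, provided $\delta_1$ is small and $n$ is large. By Propositions 3.1 and 3.2, the long-run fraction of irregular times and the long-run rate of $\int|dJ|$ are bounded a.s. by constants that tend to zero as $n\to\infty$. We denote such constants by $o(1)$, and write $\pi_i=h_iS_i/\Xi$.

*Proof of* (a). Let $\Lambda(\varepsilon)<\lambda'<\lambda$, and take $u$ from Lemma 4.2 for the rate $\lambda'$. The middle term of (5.2) is nonpositive at all times. Thus $\max_i\beta_i\le C$ always. For suitable $\delta_1$ and large $n$, we also have $\max_i\beta_i\le\lambda$ at regular times.

Since $(1-\varepsilon)X_i\le S_i\le X_i$, trading cannot increase $\Xi$. By (2.5) and (5.1),

$$d\log\Xi\le\big(\max_i\beta_i\big)\,dt+C|dJ|+dM,$$

where $M$ is a martingale whose variation grows at a bounded rate. As $M(T)/T\to0$ a.s., the upper growth rate of every strategy is at most $\lambda+o(1)$. Since $\lambda>\Lambda(\varepsilon)$ is arbitrary, (a) follows.

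*Proof of* (b). Let $\lambda<\lambda'<\lambda''<\lambda(B,p)$, and take $u$ from Lemma 4.3 for the rate $\lambda''$. The middle term of (5.2) is now nonnegative at all times. Choose $\eta$ and $\delta_1$ so small that, at regular times and for large $n$:

- the stocks with $k(i)/n\in B$ lie in the region of (i) and have $\beta_i\ge\lambda'$;
- the stocks in the window lie in the region of (ii);
- the stocks with $k(i)/n\notin B$ lie in the region of (iii).

Let $\bar v$ be the average of $v(z_i)$ over the window. Continuous trading contributes

$$K\sum_{i:\,k(i)/n\notin B}\pi_i\Big(\frac{(1-\varepsilon)\bar v}{v(z_i)}-1\Big)$$

to the drift of $d\Xi/\Xi$. At regular times each bracket is at least $\kappa$. Fix $K$ so large that $K\kappa+\beta_i\ge\lambda'$ always. Then the total drift of $d\Xi/\Xi$ is at least $\lambda'$ at regular times, and at least $-C$ at all times.

By (5.1), the variance rate of $d\Xi/\Xi$ is at most $C\sum_i\pi_i^2$. Each complete liquidation lowers $\log\Xi$ by at most a constant $C_0$ that depends only on $u$ and $\varepsilon$. Consequently

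$$(5.3)\qquad \liminf_{T\to\infty}\frac{\log\Xi(T)}T\ge\lambda'-\frac{C_0}H-o(1)-C\limsup_{T\to\infty}\frac1T\int_0^T\sum_i\pi_i^2\,dt .$$

Fix $H$ with $C_0/H<\lambda'-\lambda$. It remains to show that the portfolio stays diversified.

Choose a second admissible function $\tilde u$ that is constant on $[\ell-\delta,\ell+\delta]$, with corresponding prices $\tilde S_i$. Put $\psi_i=h_i\tilde S_i/\Xi$ and $Q=\sum_i\psi_i^2$. Then $Q$ is bounded and comparable to $\sum_i\pi_i^2$.

By (5.2), the drifts of $d\tilde S_i/\tilde S_i$ are bounded. We have just seen that the drift of $d\Xi/\Xi$ is bounded below. The window contains at least $\eta n/2$ stocks, so purchases raise each $\psi_i$ at a rate of at most $C/n$. Between liquidations, Itô's rule therefore gives

$$dQ\le C_1(Q+1/n)\,dt+C|dJ|+dM',$$

where $M'$ is a martingale whose variation grows at a bounded rate. Just after a liquidation, $Q\le C/n$.

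On the period $[jH,(j+1)H]$ let $w(t)=(e^{C_1((j+1)H-t)}-1)/C_1$. Then $w'+C_1w=-1$, and $w$ vanishes at the end of the period. Integrating $d(wQ)$ over the period gives

$$\int Q\,dt\le C_H\Big(\frac1n+\int|dJ|\Big)+\int w\,dM',$$

with $C_H$ independent of $n$ and $j$. Summing over the periods shows that the last term of (5.3) is $o(1)$. This proves (b). The final assertion follows from (a), (b) and Lemma 4.1. $\square$

**6. Explicit formulae and comparisons.** Consider the Atlas model, in which $g\equiv-\theta$, $\gamma=\theta>0$ and $\sigma$ is constant. As in [2], put $\alpha=\sigma^2/(2\theta)$. Define $\varepsilon_c=1$ if $\alpha\le1$, and $\varepsilon_c=\alpha/(2\alpha-1)$ if $\alpha>1$.

THEOREM 6.1. *For $0<\varepsilon<\varepsilon_c$ there is a unique $r>\max(0,1-1/\alpha)$ such that, with $s=r+1/\alpha$,*

$$(6.1)\qquad (1-\varepsilon)^{r+s}=\Big(\frac s{s-1}\Big)^{s-1}\Big(\frac r{r+1}\Big)^{r+1}.$$

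*We have*

$$(6.2)\qquad \Lambda(\varepsilon)=\theta+\frac{\sigma^2}2\,rs .$$

*The supremum in* (4.1) *is attained by buying at the bottom, $p=1$, and selling on reaching the rank*

$$(6.3)\qquad x_1=\Big(\frac{r(s-1)}{s(r+1)}\Big)^{(s-r)/(s+r)} .$$

*For $\varepsilon_c\le\varepsilon<1$ we have $\Lambda(\varepsilon)=\sigma^2/2$.*

PROOF. Shift $y$ so that $\ell=0$; then $F(y)=e^{-y/\alpha}$. For $r>0$ put $\lambda=\theta+ars$. The solution of $\mathcal Au=\lambda u$ with $u(0)=1$ and $u'(0)=0$ is

$$u(y)=\frac{s\,e^{-ry}+r\,e^{sy}}{r+s}.$$

Moreover, $s>1$ if and only if $\lambda>a$.

Suppose that $s>1$. The convex function $v$ decreases from $1$ to its minimum, which it attains at the point $y_*$ given by

$$e^{(r+s)y_*}=\frac{s(r+1)}{r(s-1)} .$$

The minimal value is $m(r)=\frac s{s-1}e^{-(r+1)y_*}$, and (6.1) says that $m(r)=1-\varepsilon$. For this $\varepsilon$, principle (C2) with $q(B)=[0,y_*)$ and $p=1$ gives $\lambda(B,1)\ge\lambda$. Now replace $u$ by $m(r)e^y$ on $[y_*,\infty)$. The new function is $C^1$, and on that half-line $\mathcal Au=au<\lambda u$. So (C1) gives $\Lambda(\varepsilon)\le\lambda$. This proves (6.2), and (6.3) is $x_1=F(y_*)$.

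The function $m$ is continuous. It is injective because $\Lambda(1-m(r))=\theta+ars$ is strictly increasing in $r$. Its limits at the two ends of the range of $r$ are $1-\varepsilon_c$ and $1$. This gives the existence and uniqueness of $r$.

Finally let $\alpha>1$. As $\varepsilon\uparrow\varepsilon_c$ we have $s\downarrow1$ and $\Lambda(\varepsilon)\downarrow a$, so $\Lambda\le a$ on $[\varepsilon_c,1)$. If $\theta<\lambda<a$, then $s<1$ and $v(y)\to0$ as $y\to\infty$. Principle (C2) with a long band then gives $\Lambda(\varepsilon)\ge\lambda$ for every $\varepsilon$. $\square$

Thus for $\alpha>1$ there is a phase transition. As the cost rises to $\varepsilon_c$ the selling rank moves to the very top of the market, and beyond $\varepsilon_c$ the optimal rate no longer depends on the cost.

In the Zipf case $\alpha=1$ the formulae become $(1-\varepsilon)^{2r+1}=r/(r+1)$ and $\Lambda=\theta(1+r+r^2)$. The equally weighted portfolio, traded free of charge, grows in a large market at the rate $2\theta$ ([2], equation (5.16)). The optimal band does better than this for every $\varepsilon\le0.34$.

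We turn to markets without an Atlas stock. The rate of return at size $y$ is $b(y)=\gamma+g(F(y))+a(F(y))$.

PROPOSITION 6.2. *Let $\theta=0$. Suppose that $g+a$ attains its maximum over $[0,1]$ only at a point $x_*\in(0,1)$. Put $y_*=q(x_*)$, and suppose that*

$$b(y)=b_*-\tfrac12\kappa(y-y_*)^2+o\big((y-y_*)^2\big),\qquad\kappa>0 .$$

*Then, as $\varepsilon\downarrow0$,*

$$\Lambda(\varepsilon)=b_*-\sigma(x_*)\sqrt{\kappa\varepsilon/3}+o(\sqrt\varepsilon).$$

PROOF. Note that $b_*>\gamma$, because $\int_0^1g=0$. For $D>0$ put $z_D=\sqrt{6D/\kappa}$, and define

$$f(z)=\frac{\kappa z^4/24-Dz^2/2}{a(x_*)}\qquad\text{for }|z|\le z_D,$$

with $f(z)=f(z_D)$ otherwise. This function is $C^1$, and its range is $[-\omega,0]$ with $\omega=3D^2/(2\kappa a(x_*))$.

Let $u(y)=\exp(y+\varepsilon f(z))$, where $z=\varepsilon^{-1/4}(y-y_*)$. Uniformly in $|z|<z_D$ we have $\mathcal Au/u=b_*-D\sqrt\varepsilon+o(\sqrt\varepsilon)$. Elsewhere $\mathcal Au/u=b\le b_*-3D\sqrt\varepsilon+o(\sqrt\varepsilon)$.

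If $\omega<1$, apply (C1). If $\omega>1$, apply (C2) with $p=x_*$ and the band $|z|<z_D$. The two cases meet at $D=\sigma(x_*)\sqrt{\kappa/3}$. $\square$

The proof shows that it is asymptotically best to buy at $y_*$ and to hold while $|y-y_*|<(12\sigma^2(x_*)\varepsilon/\kappa)^{1/4}$.

**7. The cost of holding the Atlas stock.** We now let $\varepsilon$ tend to zero as $n$ grows. We assume that $\sigma^2$ is affine in rank, which covers the constant and the linearly growing variances of [2]. Under the invariant law the gaps $Z_k$ are then independent and exponential, with means

$$(7.1)\qquad \frac{\sigma_k^2+\sigma_{k+1}^2}{4nG(k/n)};$$

see [10], Section 5, and [15] for equal variances.

THEOREM 7.1. *Let $\theta>0$, let $\sigma^2$ be affine, and let $\varepsilon=\varepsilon_n\to0$.*

(a) *If $n\varepsilon\to\infty$, then $\varepsilon\,\Gamma_n(\varepsilon)\to\sigma^2(1)/4$.*

(b) *If $n\varepsilon\to0$, then $\Gamma_n(\varepsilon)/n\to\theta$.*

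PROOF. Take $\gamma=0$, and write $D_j=Y_{(n-j)}-Y_{(n)}$.

*Proof of* (a). Put $N=n\theta\varepsilon/a(1)$, which tends to infinity, and

$$A=\sum_ie^{-(Y_i-Y_{(n)})/\varepsilon},\qquad w_i=\frac{e^{-(Y_i-Y_{(n)})/\varepsilon}}A,$$

$$\Theta=-\varepsilon\log\Big(\frac1N\sum_ie^{-Y_i/\varepsilon}\Big),\qquad z_i=\frac{Y_i-\Theta}\varepsilon .$$

The smallest $z_i$ equals $\log(A/N)$. Write $a_i=a(k(i)/n)$. For small $\delta>0$, call a time *regular* if

- $|A/N-1|\le\delta$;
- $\sum_iw_i|a_i-a(1)|\le\delta$;
- $|a_i-a(1)|\le\delta$ whenever $z_i\le3$.

We claim that irregular times have stationary probability at most $Ce^{-cN}$. Fix a small $\delta'>0$. By (7.1) and Chernoff's bound, outside an event of this probability we have $D_j/\varepsilon=(1+O(\delta'))j/N$ for all $\delta'N\le j\le\delta'n$. The indices $j<\delta'N$ contribute at most $\delta'N+1$ to $A$. The indices $j>\delta'n$ contribute at most $ne^{-\delta'n/(2N)}$, which is $o(N)$ because $n/N\to\infty$. Comparing the rest of the sum with $N\int_0^\infty e^{-x}dx$, and taking $\delta'$ small, we obtain all three conditions.

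It follows that a drift of order $n$ at irregular times contributes only $O(ne^{-cN})=o(1/\varepsilon)$ to a growth rate.

Itô's rule gives

$$d\Theta=\Big[\frac{n\theta}A-\frac1\varepsilon\sum_ia_iw_i(1-w_i)+O(1)\Big]dt+\sum_iw_i\sigma_{k(i)}\,dW_i .$$

Since $n\theta=Na(1)/\varepsilon$ and $w_i\le1/A$, this drift is $O(\delta/\varepsilon)$ at regular times. It is $O(n)$ at all times.

Let $f$ be a $C^2$ function that is constant on $(-\infty,-1]$ and on $[3,\infty)$, and set $S_i=X_ie^{\varepsilon f(z_i)}$. The volatility of $S_i$ is bounded, and the drift $\beta_i$ of $dS_i/S_i$ is always $O(n)$. At regular times, for large $n$,

$$(7.2)\qquad \varepsilon\beta_i=n\theta\varepsilon\,\big(1+f'(z_i)\big)\mathbf 1_{\{k(i)=n\}}+a(1)f''(z_i)+O(\delta).$$

At those times the smallest $z_i$ lies in $[-2\delta,2\delta]$.

For the upper bound, fix a small $\kappa>0$. The parabola $-(1+\kappa/4)z+(1/4+\kappa/2)z^2$ falls by less than $1$ between $z=0$ and its vertex. By flattening it at both ends, smoothing, and adding a constant, we obtain an $f$ with

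$$-1\le f\le0,\qquad f'(0)<-1,\qquad f''\le\tfrac12+\kappa\ \text{ near }[0,\infty).$$

Then $(1-\varepsilon)X_i\le S_i\le X_i$. For small $\delta$, the argument of Theorem 5.1(a) and (7.2) give

$$\limsup_{n\to\infty}\varepsilon\,\Gamma_n(\varepsilon)\le a(1)\big(\tfrac12+\kappa\big)+O(\delta).$$

For the lower bound, let $f(z)=-(1-\kappa/4)z+(1/4-\kappa/2)z^2$ near $[0,2]$, extended so that it is nonincreasing on $[2,\infty)$. Then $f'(0)>-1$ and $f(0)-f(2)=1+3\kappa/2$. Sell each stock with $Y_i-Y_{(n)}>2\varepsilon$ at the proportional rate $K/\varepsilon^2$, and use the proceeds to buy the smallest stock.

Take $\delta$ small and $n$ large, and consider a regular time. The stocks not being sold have $\varepsilon\beta_i\ge a(1)(\frac12-\kappa)-O(\delta)$. Each unit of shadow wealth that is sold becomes at least

$$(1-\varepsilon)e^{\varepsilon(1+\kappa)}\ge1+\kappa\varepsilon/2$$

units. If $K$ is large, the stocks being sold therefore satisfy the same lower bound once this gain is included. At irregular times trading costs at most $CK/\varepsilon$ per unit time, and the variance rate of $d\Xi/\Xi$ is always bounded. Thus

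$$\liminf_{n\to\infty}\varepsilon\,\Gamma_n(\varepsilon)\ge a(1)\big(\tfrac12-\kappa\big)-O(\delta).$$

Let $\delta\to0$, and then $\kappa\to0$.

*Proof of* (b). Taking $S_i=X_i$ gives $\Gamma_n(\varepsilon)\le n\theta+C$. Conversely, move all wealth to the smallest stock at the multiples of $\delta/n^2$. This costs $O(\varepsilon n^2/\delta)=o(n)$ per unit time.

By the Gaussian bound for martingales, the stationary probability that the smallest stock meets another stock during one period is at most

$$\sum_{j\ge1}\mathbb E\Big[1\wedge2\exp\big(-c\,(nD_j-C\delta)_+^2/\delta\big)\Big].$$

By (7.1), $nD_j$ dominates a fixed multiple of a sum of $j$ independent standard exponential variables. The displayed sum therefore tends to zero with $\delta$, uniformly in $n$. In every period without such a meeting the portfolio earns the drift $n\theta+O(1)$, and in the other periods its drift is at least $-C$. This proves (b). $\square$

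In case (a) the leading term does not involve $\theta$. It is earned by buying the smallest stock and selling it once it stands a factor $e^{2\varepsilon}$ above the bottom of the market.

## APPENDIX

Throughout the Appendix, $\theta>0$ and $\gamma=0$. We first show that the bottom of the market cannot fall suddenly. The proof is an iteration in the manner of De Giorgi.

LEMMA A.1. *For each $\delta>0$ there is $s>0$ such that, uniformly in the initial configuration,*

$$\mathbb P\Big(\min_{t\le s}Y_{(n)}(t)\le Y_{(n)}(0)-\delta\Big)\longrightarrow0\qquad\text{as }n\to\infty .$$

PROOF. Assume that $Y_{(n)}(0)=0$. Let $c_j=-\delta(1-2^{-j})$, and let $N_j(t)$ be the number of stocks with $Y_i(t)<c_j$. Put $n_j=4^{1-j}mn$, where $m>0$ is a small constant chosen below. We show that, with probability tending to one, $N_j\le n_j$ on $[0,s]$ for all $j$ up to the first index with $n_j<1$. For that index no stock lies below $c_j$, and the lemma follows.

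Each $Y_i$ has drift at least $-\|g\|$. By Knight's theorem, the martingale parts of the $Y_i$ are time changes of independent Brownian motions, with clocks that run at speed at most $\|\sigma\|^2$. Choose $s$ so that $\|g\|s\le\delta/4$, and so that each of these Brownian motions reaches $-\delta/4$ by time $\|\sigma\|^2s$ with probability at most $m/2$. The law of large numbers then settles the case $j=1$.

Now suppose that $n_j\ge1$, and set

$$\rho=\Big(\sum_i(c_j-Y_i)_+^2\Big)^{1/2},\qquad\rho(0)=0 .$$

While $N_j\le n_j$ and $\rho>0$, we have $c_j-Y_{(n)}\ge\rho/\sqrt{n_j}$. Itô's rule then gives

$$d\rho\le\Big(-\frac{n\theta}{\sqrt{n_j}}+\|g\|\sqrt{n_j}+\frac{\|a\|n_j}\rho\Big)dt+dM,\qquad d\langle M\rangle\le\|\sigma\|^2dt .$$

Take $m\le\min(1,\theta/(4\|g\|))$. Whenever $\rho\ge\rho_*:=4\|a\|n_j^{3/2}/(n\theta)$, the drift is at most $-\mu$, where $\mu=n\theta/(2\sqrt{n_j})$.

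Put $r=\sqrt{n_j/n}$. For $\rho$ to exceed $\rho_*+r$, there must be times $t'<t\le s$ with $M(t)-M(t')-\mu(t-t')\ge r$. Replace $t'$ by the preceding point of a grid of mesh $n^{-3}$. Outside an event of probability $Cn^3e^{-cn^2}$, this changes the left side by at most $r/2$. From each grid point the exponential martingale inequality gives the bound $\exp(-\mu r/\|\sigma\|^2)$, and $\mu r=\theta\sqrt n/2$.

Hence, outside an event of probability $Cn^3e^{-c\sqrt n}$, the bound $N_j\le n_j$ on $[0,s]$ implies

$$N_{j+1}\le\frac{(\rho_*+r)^2}{(c_j-c_{j+1})^2}\le C_24^j\,\frac{n_j^2}n=16\,C_2\,m\,n_{j+1}\qquad\text{on }[0,s].$$

Here we used $1\le n_j\le n$, and $C_2$ depends only on $\delta$, $\theta$ and $\|a\|$. Choose $m\le1/(16C_2)$. There are $O(\log n)$ steps, so the exceptional probabilities have a sum that tends to zero. $\square$

PROOF OF PROPOSITION 3.2. Let $w=y_{(n)}-\ell$. The variation of $\bar Y$ grows at the rate $O(1/n)$. By Lemma A.1 and the strong Markov property, there are $s>0$ and $p_n\to0$ with the following property: after any stopping time, the conditional probability that $w$ falls by $\delta/2$ within time $s$ is at most $p_n$.

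Divide time into cells of length $s$. At the start of a cell set $J=0$ if $|w|<\delta$, and $J=w$ otherwise. Within the cell, reset $J$ to the current value of $w$ whenever $|w-J|$ reaches $\delta$. Then $|w-J|\le\delta$ at all times.

Consider the cell $[0,s)$ under the invariant law. Call it *quiet* if $|w|<\delta$ throughout, in which case $J=0$ on it. Let $P_n$ be the probability that it is not quiet. If $w$ reaches $-\delta$, then either $w(0)<-\delta/2$, or $w$ falls by $\delta/2$. If $w$ reaches $\delta$, then either $w(s)>\delta/2$, or $w$ falls by $\delta/2$ afterwards. Proposition 3.1 therefore gives

$$P_n\le2\,\mathbb P(|w|>\delta/2)+2p_n\longrightarrow0 .$$

Let $\nu^+$ and $\nu^-$ count the upward and downward jumps of $J$ inside the cell, and put $\nu=\nu^++\nu^-$. For fixed $n$ the coefficients of (1.1) are bounded, so $\mathbb E\nu<\infty$. A downward jump is either the first jump in a cell that is not quiet, or follows a fall of $w$ by $\delta$ since the previous jump. Thus

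$$\mathbb E\nu^-\le P_n+p_n\,\mathbb E\nu .$$

Also, $\delta(\nu^+-\nu^-)$ vanishes on a quiet cell and is always at most $|w(0)|+|w(s)|+\delta$. Combining these facts,

$$(1-2p_n)\,\mathbb E\nu\le3P_n+\frac2\delta\,\mathbb E|w|\longrightarrow0 .$$

If we count a move from zero at the start of the cell and a return to zero at its end, the variation of $J$ due to the cell is at most $2|w(0)|+2\delta\nu$. Its expectation tends to zero. All these quantities are functionals of the gap process on the cell, so averaging over the cells proves (3.4). $\square$
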